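\documentclass{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{trace}}

\begin{document}

\title[Viscosity solutions beyond nonnegative curvature]{Comparison of viscosity solutions on Riemannian manifolds beyond nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove comparison and uniqueness results for viscosity solutions of $F(x,u,du,d^2u)=0$ on a Riemannian manifold, where $F$ is degenerate elliptic, strongly increasing in $u$ and intrinsically uniformly continuous in $x$, but need not be uniformly continuous in $du$ or $d^2u$. Azagra, Ferrera and Sanz treated such equations under nonnegative sectional curvature. We replace that hypothesis by a weaker one, involving a first integral of the geodesic flow. As a consequence, local comparison holds with no assumption on curvature: at every point if $F$ is isotropic or the metric is analytic, and on an open dense set in general. We also obtain global results, and show by a Monge-Amp\`ere equation that global uniqueness can fail. Finally, we weaken the structure condition in their main theorem by an Osgood factor, and prove that this factor is optimal.
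\end{abstract}

\maketitle

\section{Introduction}

A basic fact in the theory of viscosity solutions on $\R^n$ is that comparison holds for every continuous, degenerate elliptic equation $F(x,u,du,d^2u)=0$ which is strongly increasing in $u$ and uniformly continuous in $x$, however $F$ behaves for large gradients and Hessians; see \cite{CIL}.

Azagra, Ferrera and Sanz \cite{AFS} carried this theory to Riemannian manifolds. Their main result \cite[Theorem 4.2]{AFS} is a comparison principle under a structure condition, and it has two principal consequences. If the sectional curvature is nonnegative, the Euclidean statement remains true, with uniform continuity in $x$ measured by parallel transport \cite[Corollary 4.8]{AFS}. On an arbitrary manifold it remains true if $F$ is also uniformly continuous in the Hessian \cite[Corollary 4.10]{AFS}. The same alternative appears in later work, for instance \cite{Zhu,GP}.

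The closest other results are those of Harvey and Lawson \cite{HL}. They make no assumption on curvature, but require a function which is strictly subharmonic for a monotonicity cone of the equation. For their equations without gradient dependence a strictly convex function suffices, so these satisfy comparison locally and on Cartan-Hadamard manifolds. An equation with arbitrary gradient dependence has no such cone, and for it we know of no earlier comparison principle even on small balls of a general manifold. A statement free of curvature assumptions appears in the preprint \cite{PZ}, but Example \ref{MA} shows that it needs an additional hypothesis.

We now describe our results. Call $F$ \emph{admissible} if it satisfies the hypotheses of \cite[Corollary 4.8]{AFS}, recalled in Section 2. Call it \emph{isotropic} if it is also invariant under the orthogonal group of each tangent space. An example is
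$$
F=G(u,|\nabla u|,\text{eigenvalues of }d^2u)-f(x),
$$
with $f$ uniformly continuous and $G$ any continuous function with the required monotonicity.

In \cite{AFS} the penalization is $\frac12d(x,y)^2$, which is the action of the Hamiltonian $\frac12|p|^2$, and jets are compared by parallel transport. We use the action of another Hamiltonian $H$, and let the transport rotate. The gradients at the two points have to match exactly, and this leads us to take for $H$ a first integral of the geodesic flow. In Section 3 we attach to $H$ a quadratic form $\K$, and in Section 4 we prove comparison when $\K\geq0$. For $H=\frac12|p|^2$ this inequality means nonnegative sectional curvature. Other choices of $H$ give the following.

\begin{itemize}
\item \emph{Local comparison needs no curvature assumption} (Theorem \ref{local}). Every point of every Riemannian manifold has a neighborhood on which comparison holds for all isotropic $F$. It holds for all admissible $F$ near every point where the local holonomy group has locally constant dimension. Such points form an open dense set, which is all of $M$ if the metric is analytic.
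\item Comparison holds for all admissible $F$ on every bounded open subset of the product of a nonnegatively curved manifold and a simply connected symmetric space (Corollary \ref{symmetric}).
\item For rotationally symmetric metrics $d\rho^2+f(\rho)^2g_{S^{n-1}}$ and isotropic $F$, comparison holds if $(\log f)''<0$ (Corollary \ref{rot}), and can fail as soon as $(\log f)''>0$ somewhere (Example \ref{threshold}). Nonnegative curvature would require $f''\leq0$.
\end{itemize}
The first statement is the main one. A point in its proof is that intrinsic uniform continuity forces $F$ to be almost invariant under small elements of the local holonomy group. The Berger-Simons theorem then shows that this group supplies enough rotations, except on locally symmetric factors, where Killing fields can be used instead.

In Section 5 we make no geometric assumption. We show that the term $\alpha d(x,y)^2$ in the structure condition of \cite[Theorem 4.2]{AFS} may be multiplied by any nondecreasing $\Lambda(\alpha)$ with $\int^\infty dt/(t\Lambda(t))=\infty$. Section 6 deals with existence.

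Section 7 shows that these results are sharp in several respects. The condition on $\Lambda$ cannot be weakened. Local comparison does not imply global comparison: on a tube around a closed geodesic of a hyperbolic $3$-manifold, the equation $u=\det_+d^2u$ has a continuum of Lipschitz solutions with the same boundary values.

Some of the tools are borrowed. Sup-convolutions and the maximum principle for semiconvex functions go back to Jensen \cite{J} (see also \cite{CIL}). Translating subsolutions by a group of symmetries is classical; see \cite{W} for Carnot groups and \cite[Section 12]{HL} for homogeneous spaces. For operators invariant under all isometries, the symmetric space case of Corollary \ref{symmetric} is essentially that argument. Our use of first integrals is in the spirit of the theory of commuting Hamiltonians \cite{BT}.

\medskip

Throughout, $M$ is a smooth connected Riemannian manifold without boundary, of dimension $n$, and $\Omega\subset M$ is open with compact closure. We allow $\Omega=M$ if $M$ is compact. Vectors and covectors are identified. Our convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, so that $\sec(p,\xi)=\langle R(p,\xi)\xi,p\rangle$ for orthonormal $p,\xi$. For nearby points, $L_{xy}:TM_x\to TM_y$ is parallel transport along the minimizing geodesic. A linear isometry $T$ acts on bilinear forms by $TA=A(T^{-1}\cdot,T^{-1}\cdot)$. A \emph{modulus} is a nondecreasing function $\omega:[0,\infty)\to[0,\infty]$ with $\omega(0+)=0$.

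\section{Intrinsic uniform continuity and holonomy}

We use the jets of \cite[Section 2]{AFS}. Thus $(\zeta,A)\in J^{2,+}u(x)$ means that
$$
u(\exp_x\xi)\leq u(x)+\langle\zeta,\xi\rangle+\tfrac12A(\xi,\xi)+o(|\xi|^2),
$$
and $J^{2,-}v=-J^{2,+}(-v)$. A subsolution is an upper semicontinuous real function $u$ with $F(x,u(x),\zeta,A)\leq0$ for all $(\zeta,A)\in J^{2,+}u(x)$. Supersolutions are defined symmetrically. We say that \emph{comparison holds on $\Omega$} if, whenever $u\in USC(\overline\Omega)$ is a subsolution in $\Omega$, $v\in LSC(\overline\Omega)$ is a supersolution in $\Omega$, and $u\leq v$ on $\partial\Omega$, we have $u\leq v$ on $\overline\Omega$. This implies uniqueness for the Dirichlet problem.

\begin{defn}
The function $F$ is \emph{admissible} if:
\begin{enumerate}
\item[(F1)] $F$ is continuous, and $F(x,r,\zeta,B)\leq F(x,r,\zeta,A)$ when $A\leq B$;
\item[(F2)] for some $\gamma>0$, $F(x,r,\zeta,A)-F(x,s,\zeta,A)\geq\gamma(r-s)$ when $r\geq s$;
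\item[(F3)] for some modulus $\omega$,
$$|F(y,r,L_{xy}\zeta,L_{xy}A)-F(x,r,\zeta,A)|\leq\omega(d(x,y))$$
whenever $d(x,y)$ is less than the injectivity radii at $x$ and $y$.
\end{enumerate}
It is \emph{isotropic} if it is admissible and $F(x,r,h\zeta,hA)=F(x,r,\zeta,A)$ for all $h\in O(TM_x)$.
\end{defn}

We recall some facts from \cite[Sections II.10 and IV.5]{KN}. For small $\eta$, the holonomy group at $x$ of the ball $B(x,\eta)$ is a compact connected subgroup of $SO(TM_x)$ which does not depend on $\eta$. This is the \emph{local holonomy group} $G_x$, and we denote its Lie algebra by $\g_x$. If $B$ is such a small ball centered at $z_0$, then
\begin{equation}\label{usc}
L_{yz_0}G_yL_{z_0y}\subset G_{z_0}\qquad\text{for } y\in B.
\end{equation}
Hence $\dim G_x$ is upper semicontinuous. We call a point \emph{regular} if $\dim G_x$ is constant near it. Regular points form an open dense set, and all points are regular if the metric is analytic.

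Take $B$ convex and trivialize $TM$ over $B$ by the maps $L_{z_0y}$. For $y,z\in B$ let
$$
\tau(y,z)=L_{zz_0}L_{yz}L_{z_0y}\in G_{z_0}.
$$
The connection form in this trivialization is
\begin{equation}\label{connection}
\Gamma_y(w)=-\frac{d}{ds}\Big|_{s=0}\tau(y,\exp_ysw)\in\g_{z_0}.
\end{equation}

\begin{lem}\label{holonomy}
Let $F$ satisfy {\rm (F3)}, and let $z_0\in M$ and $\varepsilon>0$. Then the identity has a neighborhood $\mathcal N$ in $G_{z_0}$ such that
$$
|F(z_0,r,h\zeta,hA)-F(z_0,r,\zeta,A)|\leq\varepsilon\qquad\text{for all } h\in\mathcal N \text{ and all } r,\zeta,A.
$$
\end{lem}

\begin{proof}
Put $m=n(n-1)/2$. Choose $B=B(z_0,\eta)$ as above, so small that $3m(2m+1)\omega(2\eta)\leq\varepsilon$. The set $\mathcal S=\{\tau(y,z):y,z\in B\}$ contains $I$ and is closed under inversion. By (F3), applying an element of $\mathcal S$ to $(\zeta,A)$ changes the value of $F$ by at most $3\omega(2\eta)$. So it is enough to show that the products of $m(2m+1)$ elements of $\mathcal S$ fill a neighborhood of $I$ in $G_{z_0}$.

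Let $V_0$ be the span of the values of $\Gamma$, and let $V_{j+1}$ be the span of all $gYg^{-1}$ with $g\in\mathcal S$ and $Y\in V_j$. These subspaces of $\g_{z_0}$ increase, and once two consecutive ones agree they remain constant. Hence $V_{m+1}=V_m$. Differentiating the inclusion $gV_mg^{-1}\subset V_m$ along the curves in \eqref{connection} gives $[V_0,V_m]\subset V_m$. So $V_m$ contains the Lie algebra generated by $V_0$. The connection form takes values in that algebra, which therefore contains the holonomy algebra of $B$. Thus $V_m=\g_{z_0}$.

It follows that $\g_{z_0}$ has a basis of vectors $g_ic_i'(0)g_i^{-1}$, $1\leq i\leq k\leq m$, where $g_i$ is a product of $m$ elements of $\mathcal S$ and $c_i$ is a smooth curve in $\mathcal S$ with $c_i(0)=I$. By the inverse function theorem, the products $\prod_ig_ic_i(s_i)g_i^{-1}$ fill a neighborhood of $I$ in $G_{z_0}$.
\end{proof}

\section{A key property of the action of a first integral}

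We first isolate what we need from a penalization.

\begin{defn}\label{coupling}
Let $U\subset M$ be open. A continuous function $\varphi:U\times U\to[0,\infty)$ which vanishes exactly on the diagonal is a \emph{coupling function} if each $z_0\in U$ has a coordinate neighborhood $V$ such that:
\begin{enumerate}
\item[(C1)] the functions $\varphi(x,\cdot)$, $x\in V$, are semiconcave on $V$ with a common constant;
\item[(C2)] for $x,z\in V$ there is a linear isometry $T_{xz}:TM_x\to TM_z$ with
$$
\varphi(\exp_x\xi,\exp_zT_{xz}\xi)\leq\varphi(x,z)+o(|\xi|^2)\qquad\text{as }\xi\to0,
$$
and $\widehat T_{xz}:=L_{zz_0}T_{xz}L_{z_0x}$ tends to $I$ as $x,z\to z_0$.
\end{enumerate}
We call $\varphi$ \emph{holonomic} if one can always take $\widehat T_{xz}\in G_{z_0}$.
\end{defn}

\begin{rem}\label{product}
If $\varphi_i$ is a coupling function on $U_i$, $i=1,2$, then $\varphi_1+\varphi_2$ is one on the Riemannian product $U_1\times U_2$: take the direct sum of the isometries. The sum is holonomic if both terms are, because the local holonomy group of a product is the product of those of the factors.
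\end{rem}

Let $H(x,p)$ be a smooth function on $TU\setminus0$. Given $\xi,\pi\in TM_x$, differentiate
$$
s\longmapsto H\big(\exp_xs\xi,\;L_{x,\exp_xs\xi}(p+s\pi)\big)
$$
at $s=0$. We write the first derivative as $\langle H_x,\xi\rangle+\langle H_p,\pi\rangle$, and the second as
$$
H''(\xi,\pi)=H_{xx}(\xi,\xi)+2H_{xp}(\xi,\pi)+H_{pp}(\pi,\pi).
$$
Here $H_{xx}(\xi,\cdot)$ is the covariant derivative of $H_x$ in the direction $\xi$, with $p$ kept parallel, and $H_{xp}(\cdot,\pi)$ is the derivative of $H_x$ along the fiber. The function $H$ is a first integral of the geodesic flow exactly when $\langle H_x,p\rangle=0$.

\begin{defn}\label{integral}
A \emph{convex integral} on $U$ is a pair $(H,S)$, smooth on $TU\setminus0$, such that:
\begin{enumerate}
\item $H$ is positive and positively homogeneous of degree $2$ in $p$, and $H_{pp}>0$;
\item $S(x,p)$ is a skew endomorphism of $TM_x$, positively homogeneous of degree $1$ in $p$, and $S(x,p)p=-H_x(x,p)$.
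\end{enumerate}
It is \emph{holonomic} if $S(x,p)\in\g_x$ for all $(x,p)$. Its \emph{curvature} at $(x,p)$ is the quadratic form
$$
\K(\xi,\pi)=H''(\xi,\pi)-2\langle S\xi,\pi\rangle+\langle R(H_p,\xi)\xi,p\rangle .
$$
\end{defn}

Condition (2) implies that $H$ is a first integral. The pair $H=\frac12|p|^2$, $S=0$ is a holonomic convex integral, with $\K=|\pi|^2+\langle R(p,\xi)\xi,p\rangle$. For this pair, $\K\geq0$ if and only if the sectional curvature is nonnegative.

\begin{prop}\label{key}
If $U$ carries a convex integral with $\K\geq0$, then it carries a coupling function. The latter is holonomic if the integral is.
\end{prop}

\begin{proof}
Let $\mathcal L(x,w)=\max_p\{\langle p,w\rangle-H(x,p)\}$. This is half the square of a possibly nonreversible Finsler metric. Define
$$
\varphi(x,z)=\min\Big\{1,\ \inf_c\int_0^1\mathcal L(c,c')\,dt\Big\},
$$
where $c$ ranges over piecewise smooth curves in $U$ from $x$ to $z$. Then $\varphi$ is continuous and vanishes exactly on the diagonal. Fix $z_0$. By the local theory of Finsler geodesics \cite[Chapter 6]{BCS}, for $x,z$ near $z_0$ the infimum is attained by a smooth curve $c$, with $|c'|$ comparable to $d(x,z)$.

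In coordinates $\mathcal L$ is locally $C^{1,1}$, including at $w=0$, by homogeneity. Using the competitors $c(t)\pm te$ we get
$$
\varphi(x,z+e)+\varphi(x,z-e)-2\varphi(x,z)\leq C|e|^2 ,
$$
with $C$ independent of $x,z$ near $z_0$. This proves (C1).

For (C2), take $T_{xx}=I$. If $x\neq z$, put $p(t)=\mathcal L_w(c,c')$, so that $p\neq0$ and $c'=H_p(c,p)$. Let $T(t):TM_x\to TM_{c(t)}$ be the solution operator of
$$
\frac{D\xi}{dt}=S(c,p)\,\xi ,
$$
and set $T_{xz}=T(1)$. This is an isometry because $S$ is skew. The curve $c_\xi(t)=\exp_{c(t)}(T(t)\xi)$ joins $\exp_x\xi$ to $\exp_zT_{xz}\xi$. Therefore
$$
\varphi(\exp_x\xi,\exp_zT_{xz}\xi)\leq\Phi(\xi):=\int_0^1\mathcal L(c_\xi,c_\xi')\,dt,\qquad \Phi(0)=\varphi(x,z).
$$
The function $\Phi$ is smooth near $0$. We claim that $d\Phi(0)=0$ and $d^2\Phi(0)\leq0$.

Fix $\xi_0\in TM_x$ and $t$, and write $\xi=T(t)\xi_0$. The field $w(s)=c'_{s\xi_0}(t)$ is a Jacobi field along the geodesic $\sigma(s)=\exp_{c(t)}s\xi$, with
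$$
w(0)=H_p,\qquad w'(0)=S\xi,\qquad w''(0)=-R(H_p,\xi)\xi .
$$
Let $q(s)=\mathcal L_w(\sigma(s),w(s))$, so that $q(0)=p$, and let $\pi=q'(0)$. The integrand of $\Phi(s\xi_0)$ is
$$
\ell(s)=\langle q(s),w(s)\rangle-H(\sigma(s),q(s)).
$$
Since $w(0)=H_p$, the terms $\langle q'(0),w(0)-H_p\rangle$ and $\langle q''(0),w(0)-H_p\rangle$ drop out of its derivatives. We obtain
\begin{align*}
\ell'(0)&=\langle p,S\xi\rangle-\langle H_x,\xi\rangle=-\langle Sp+H_x,\xi\rangle=0,\\
\ell''(0)&=2\langle\pi,S\xi\rangle-\langle p,R(H_p,\xi)\xi\rangle-H''(\xi,\pi)=-\K(\xi,\pi)\leq0 .
\end{align*}
Integration in $t$ proves the claim, and with it the inequality in (C2).

Finally, in the trivialization of Section 2, $\widehat T(t)=L_{c(t)z_0}T(t)L_{z_0x}$ solves
$$
\widehat T'=\big(L_{c(t)z_0}S L_{z_0c(t)}-\Gamma(c')\big)\widehat T,\qquad\widehat T(0)=I.
$$
The coefficient is $O(d(x,z))$, so $\widehat T_{xz}\to I$. If the integral is holonomic, the coefficient lies in $\g_{z_0}$ by \eqref{usc} and \eqref{connection}, and so $\widehat T_{xz}\in G_{z_0}$.
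\end{proof}

The form $\K$ is never definite. The next lemma identifies its null direction, which will allow us to argue by continuity.

\begin{lem}\label{kernel}
For every convex integral and all $\lambda\in\R$, we have $\K(\xi+\lambda p,\pi)=\K(\xi,\pi)$. Hence it suffices to check $\K\geq0$ for $|p|=1$ and $\xi\perp p$.
\end{lem}

\begin{proof}
Differentiating the identity $\langle H_x,p\rangle=0$ horizontally and vertically gives
$$
H_{xx}(\xi,p)=0,\qquad H_{xp}(p,\pi)=-\langle H_x,\pi\rangle=\langle Sp,\pi\rangle .
$$
The Ricci identity for horizontal derivatives and the symmetries of $R$ give
$$
H_{xx}(p,\xi)-H_{xx}(\xi,p)=-\langle R(p,\xi)p,H_p\rangle=-\langle R(H_p,p)\xi,p\rangle .
$$
So, for every $\xi$, the derivative of $\K(\xi+\lambda p,\pi)$ at $\lambda=0$ is
$$
H_{xx}(p,\xi)+H_{xx}(\xi,p)+2H_{xp}(p,\pi)-2\langle Sp,\pi\rangle+\langle R(H_p,p)\xi,p\rangle=0 .
$$
The last assertion follows by homogeneity.
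\end{proof}

\begin{prop}\label{localintegral}
Every $x_0\in M$ has a neighborhood which carries a convex integral with $\K\geq0$. If $x_0$ is regular and $G_{x_0}$ is transitive on the unit sphere, the integral can be chosen holonomic.
\end{prop}

\begin{proof}
Let $\psi=\frac12d(x_0,\cdot)^2$. For a unit vector $\theta$, let $\sigma_\theta$ be the geodesic with initial velocity $\theta$. If $\theta\in TM_{x_0}$, then $\psi(\sigma_\theta(t))=t^2/2$. By the implicit function theorem and compactness of the sphere, for every unit $\theta$ based near $x_0$ the function $\psi\circ\sigma_\theta$ has a unique small critical point $t(\theta)$, which depends smoothly on $\theta$. Put
$$
k(\theta)=\psi\big(\sigma_\theta(t(\theta))\big).
$$
By uniqueness, $k$ is a first integral. If $x=\exp_{x_0}z$ and $\theta=L_{x_0x}e$, then
$$
\psi(\sigma_\theta(t))=\tfrac12|z|^2+t\langle z,e\rangle+\tfrac12t^2+O\big(t^2(|z|+|t|)\big).
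$$
Consequently
\begin{equation}\label{expansion}
k(\theta)=\tfrac12|z\wedge e|^2+O(|z|^3).
\end{equation}
Choose $\kappa>0$ so that all sectional curvatures at $x_0$ exceed $-\kappa$, and set
$$
H(x,p)=|p|^2\big(\tfrac12+\kappa\,k(p/|p|)\big).
$$
By \eqref{expansion}, over $x_0$ we have $H_x=0$, $H_p=p$, $H_{pp}=I$ and
$$H''(\xi,\pi)=|\pi|^2+\kappa|\xi\wedge p|^2.$$

Let $\mathfrak a_x=\mathfrak{so}(TM_x)$ for the first assertion, and $\mathfrak a_x=\g_x$ for the second. In the second case equality holds in \eqref{usc} near $x_0$, since the groups are connected and have the same dimension. So in both cases $\mathfrak a$ is a smooth bundle near $x_0$, and $Y\mapsto Yp$ maps $\mathfrak a_x$ onto $p^\perp$ for $p\neq0$. As $H_x\perp p$, we may define $S(x,p)$ as the element of $\mathfrak a_x$ of least norm with $Sp=-H_x$. It is smooth, homogeneous of degree one, and zero over $x_0$.

Over $x_0$, for $|p|=1$ and $\xi\perp p$, we now have
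$$
\K(\xi,\pi)=|\pi|^2+\kappa|\xi|^2+\langle R(p,\xi)\xi,p\rangle .
$$
This is positive definite on $p^\perp\times TM_{x_0}$. By compactness of the unit sphere, this definiteness and the inequality $H_{pp}>0$ persist near $x_0$. Lemma \ref{kernel} finishes the proof.
\end{proof}

Killing fields are a second source of integrals. For a compact group of isometries and $a>0$, the Hamiltonians below are those of Cheeger's deformed metrics \cite{Ch}.

\begin{prop}\label{killing}
Let $X_1,\dots,X_N$ be Killing fields on $U$, and let $a\geq0$. If $a=0$, assume that the $X_i$ span every tangent space. Then
$$
H=\frac a2|p|^2+\frac12\sum_i\langle X_i,p\rangle^2,\qquad S=\sum_i\langle X_i,p\rangle\nabla X_i
$$
is a convex integral, and
$$
\K(\xi,\pi)=a\big(|\pi|^2+\langle R(p,\xi)\xi,p\rangle\big)+\sum_i\big(\langle\nabla_\xi X_i,p\rangle+\langle X_i,\pi\rangle\big)^2 .
$$
\end{prop}

\begin{proof}
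Write $\mu_i=\langle X_i,p\rangle$. Each $\nabla X_i$ is skew, so $\langle H_x,\xi\rangle=\langle S\xi,p\rangle=-\langle Sp,\xi\rangle$. Killing fields restrict to Jacobi fields along geodesics. Hence, along the curve defining $H''$,
$$
\mu_i'=\langle\nabla_\xi X_i,p\rangle+\langle X_i,\pi\rangle,\qquad
\mu_i''=2\langle\nabla_\xi X_i,\pi\rangle-\langle R(X_i,\xi)\xi,p\rangle .
$$
Now insert $H''=a|\pi|^2+\sum(\mu_i'^2+\mu_i\mu_i'')$ and $H_p=ap+\sum\mu_iX_i$ in the definition of $\K$.
\end{proof}

\begin{cor}\label{symcoupling}
Every relatively compact open subset of a simply connected locally symmetric manifold carries a holonomic coupling function.
\end{cor}

\begin{proof}
For each point $x$ and each $e\in TM_x$ there is a Killing field $X$ with $X(x)=e$ and $\nabla X(x)=0$, namely an infinitesimal transvection. The metric is analytic, so the algebras $\g_y$ form a parallel bundle. This bundle contains $\nabla_\xi(\nabla X)=R(\xi,X)$, and therefore it contains $\nabla X$. Finitely many such fields span the tangent spaces over a given compact set. Apply Proposition \ref{killing} with $a=0$, and then Proposition \ref{key}.
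\end{proof}

\section{Comparison results for the Dirichlet problem}

\begin{thm}\label{main}
Suppose that every compact subset of $\Omega$ has a neighborhood which carries a coupling function; for instance, one which carries a convex integral with $\K\geq0$. Then comparison holds on $\Omega$ for every isotropic $F$. If the coupling functions (or the integrals) are holonomic, then comparison holds on $\Omega$ for every admissible $F$.
\end{thm}

\begin{proof}
By Proposition \ref{key} we only need to treat coupling functions. Suppose that $\delta:=\max_{\overline\Omega}(u-v)>0$. The set $Z$ where this maximum is attained is a compact subset of $\Omega$. Choose a compact neighborhood $D\subset\Omega$ of $Z$ inside the domain of a coupling function $\varphi$. For $\alpha>0$ define continuous functions on $D$ by
$$
u^\alpha(z)=\max_{x\in D}\{u(x)-\alpha\varphi(x,z)\},\qquad
v_\alpha(z)=\min_{y\in D}\{v(y)+\alpha\varphi(y,z)\}.
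$$
We call the points $x$, $y$ attaining these extrema \emph{extremal for $z$}.

Let $z_\alpha$ maximize $u^\alpha-v_\alpha$ on $D$. If $x,y$ are extremal for $z_\alpha$, then
$$
u(x)-v(y)-\alpha\varphi(x,z_\alpha)-\alpha\varphi(y,z_\alpha)=u^\alpha(z_\alpha)-v_\alpha(z_\alpha)\geq\delta .
$$
Hence $\varphi(x,z_\alpha)+\varphi(y,z_\alpha)=O(1/\alpha)$. Along a sequence $\alpha\to\infty$, the point $z_\alpha$ and all its extremal points therefore converge to a single point $z_0$. By semicontinuity, $z_0\in Z$.

Fix $\varepsilon>0$, and let $V$ be as in Definition \ref{coupling}. We have $T_{xz}=L_{z_0z}\widehat T_{xz}L_{xz_0}$. Apply (F3) to the outer factors, and either isotropy or Lemma \ref{holonomy} to the middle one. This gives an open neighborhood $W\subset V\cap D$ of $z_0$ such that
\begin{equation}\label{almost}
|F(z,r,T_{xz}\zeta,T_{xz}A)-F(x,r,\zeta,A)|\leq\varepsilon
\end{equation}
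for $x,z\in W$ and all $r,\zeta,A$. Fix $\alpha$ so large that $z_\alpha$ and its extremal points lie in $W$. A limit of extremal points for $z_k\to z_\alpha$ is extremal for $z_\alpha$. So there is a coordinate ball $W'\subset W$ around $z_\alpha$ all of whose points have their extremal points in $W$. By (C1), $u^\alpha$ and $-v_\alpha$ are semiconvex on $W'$.

Let $z\in W'$ and $(\zeta,P)\in J^{2,+}u^\alpha(z)$. Let $x$ attain the maximum defining $u^\alpha(z)$, and write $T=T_{xz}$. By (C2),
\begin{align*}
u(\exp_x\xi)&\leq u^\alpha(\exp_zT\xi)+\alpha\varphi(\exp_x\xi,\exp_zT\xi)\\
&\leq u(x)+\langle\zeta,T\xi\rangle+\tfrac12P(T\xi,T\xi)+o(|\xi|^2).
\end{align*}
Thus $F(x,u(x),T^{-1}\zeta,T^{-1}P)\leq0$. Since $u^\alpha(z)\leq u(x)$, (F2) and \eqref{almost} give the first of the following inequalities, and the second is proved in the same way:
\begin{equation}\label{convolved}
\begin{aligned}
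F(z,u^\alpha(z),\zeta,P)&\leq\varepsilon&&\text{for }(\zeta,P)\in J^{2,+}u^\alpha(z),\\
F(z,v_\alpha(z),\zeta,Q)&\geq-\varepsilon&&\text{for }(\zeta,Q)\in J^{2,-}v_\alpha(z).
\end{aligned}
\end{equation}

In coordinates, the semiconvex function $u^\alpha-v_\alpha-|z-z_\alpha|^4$ has a strict maximum at $z_\alpha$. By Aleksandrov's theorem and Jensen's lemma \cite[Theorem A.2 and Lemma A.3]{CIL}, there are points $z_k\to z_\alpha$ at which $u^\alpha$ and $v_\alpha$ are twice differentiable and the coordinate derivatives satisfy
$$
Du^\alpha-Dv_\alpha\to0,\qquad -CI\leq D^2u^\alpha\leq D^2v_\alpha+o(1)I\leq CI .
$$
The gradients are bounded, because semiconvex functions are locally Lipschitz. So along a subsequence the Riemannian jets of $u^\alpha$ and $v_\alpha$ at $z_k$ converge to pairs $(\zeta,P)$ and $(\zeta,Q)$ at $z_\alpha$. The Christoffel terms have the same limit for both functions, and hence $P\leq Q$. By continuity of $F$, the inequalities \eqref{convolved} hold for these limits. Therefore
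\begin{align*}
\gamma\delta&\leq F(z_\alpha,u^\alpha(z_\alpha),\zeta,P)-F(z_\alpha,v_\alpha(z_\alpha),\zeta,P)\\
&\leq F(z_\alpha,u^\alpha(z_\alpha),\zeta,P)-F(z_\alpha,v_\alpha(z_\alpha),\zeta,Q)\leq2\varepsilon .
\end{align*}
As $\varepsilon$ was arbitrary, this is a contradiction.
\end{proof}

The choice $H=\frac12|p|^2$ recovers \cite[Corollaries 4.8 and 5.2]{AFS}. Our main consequence is that locally no curvature hypothesis is needed.

\begin{thm}\label{local}
Let $M$ be any Riemannian manifold. Every $x_0\in M$ has a neighborhood $U$ such that comparison holds on all open sets $\Omega\subset U$ for every isotropic $F$. If $x_0$ is regular, and in particular if the metric is analytic, then $U$ can be chosen so that this holds for every admissible $F$.
\end{thm}

\begin{proof}
The first assertion follows from Proposition \ref{localintegral} and Theorem \ref{main}.

Let $x_0$ be regular, and split $TM_{x_0}$ orthogonally into irreducible $G_{x_0}$-invariant subspaces $E_1,\dots,E_k$, some of which may be lines. They extend to parallel distributions on a small ball. By the local de Rham theorem \cite[Section IV.5]{KN}, a neighborhood of $x_0=(x_1,\dots,x_k)$ is a Riemannian product $U_1\times\dots\times U_k$, with $U_i$ tangent to $E_i$. We may take each $U_i$ simply connected, with holonomy group equal to its local holonomy group at $x_i$. This group acts irreducibly on $E_i$. Moreover $x_i$ is regular in $U_i$, because the dimensions of the local holonomy groups of the factors have a constant sum.

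The Berger-Simons theorem \cite{Si,O} states that a Riemannian manifold, complete or not, whose restricted holonomy group is irreducible but not transitive on the unit sphere is locally symmetric. So a neighborhood of $x_i$ in $U_i$ carries a holonomic coupling function, either by Propositions \ref{localintegral} and \ref{key}, or by Corollary \ref{symcoupling}. By Remark \ref{product} the same is true of a neighborhood of $x_0$, and Theorem \ref{main} applies.
\end{proof}

We make no claim for nonisotropic operators at points which are not regular. We turn to global consequences.

\begin{cor}\label{symmetric}
Let $M=N_1\times N_2$, where $N_1$ has nonnegative sectional curvature and $N_2$ is simply connected and locally symmetric. Either factor may be a point. Then comparison holds on every $\Omega\subset M$ for every admissible $F$.
\end{cor}

\begin{proof}
Use $H=\frac12|p|^2$ on $N_1$, Corollary \ref{symcoupling} on $N_2$, and Remark \ref{product}.
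\end{proof}

\begin{cor}\label{killingcomparison}
Let $X_1,\dots,X_N$ be Killing fields on $\Omega$. Suppose that
$$
\sec(p,\xi)+|\pi|^2>0
$$
whenever $x\in\Omega$, $p,\xi\in TM_x$ are orthonormal, and $\pi\in TM_x$ satisfies
\begin{equation}\label{stationary}
\langle\nabla_\xi X_i,p\rangle+\langle X_i,\pi\rangle=0\qquad(i=1,\dots,N).
\end{equation}
Then comparison holds on $\Omega$ for every isotropic $F$. It holds for every admissible $F$ if $\nabla X_i(x)\in\g_x$ for all $i$ and $x$.
\end{cor}

\begin{proof}
Let $D\subset\Omega$ be compact. Consider the compact set of all $(x,p,\xi,\pi)$ with $x\in D$, $|p|=1$, $\xi\perp p$ and $|\xi|^2+|\pi|^2=1$. On this set, the coefficient of $a$ in Proposition \ref{killing} is positive wherever the sum of squares vanishes. So $\K>0$ on this set for small $a>0$. Apply Lemma \ref{kernel} and Theorem \ref{main}.
\end{proof}

\begin{cor}\label{rot}
Let $M$ be rotationally symmetric, with metric $d\rho^2+f(\rho)^2g_{S^{n-1}}$, $n\geq2$, and possibly with poles. If $(\log f)''<0$ on $\Omega$ away from the poles, then comparison holds on $\Omega$ for every isotropic $F$. It holds for every admissible $F$ if, in addition, $G_x=SO(TM_x)$ on $\Omega$.
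\end{cor}

\begin{proof}
Let the $X_i$ be a basis of the rotation fields, and suppose that \eqref{stationary} holds. It then holds for every rotation field $X$. At a pole this is impossible, since there $X=0$ and $\nabla X$ is an arbitrary skew map.

At any other point $x$, the fields with $X(x)=0$ realize as $\nabla X$ all skew maps of $\partial_\rho^\perp$. So the projections of $p$ and $\xi$ to $\partial_\rho^\perp$ are linearly dependent. The plane of $p$ and $\xi$ is thus spanned by $\partial_\rho$ and a unit vector $e\perp\partial_\rho$, and its curvature is $-f''/f$. Choose $X$ with $X(x)=e$. Since $\nabla X$ is skew and $\nabla_{\partial_\rho}X=(f'/f)X$,
$$
|\pi|\geq|\langle X,\pi\rangle|=|\langle\nabla_\xi X,p\rangle|=|\langle\nabla_{\partial_\rho}X,e\rangle|=|f'/f| .
$$
Hence $\sec(p,\xi)+|\pi|^2\geq-(\log f)''>0$, and Corollary \ref{killingcomparison} applies.
\end{proof}

\section{Comparison results without geometric assumptions}

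In this section $\Lambda:[0,\infty)\to[1,\infty)$ is continuous and nondecreasing, and satisfies
\begin{equation}\label{osgood}
\int_1^\infty\frac{dt}{t\Lambda(t)}=\infty .
\end{equation}
An example is $\Lambda(t)=\log(e+t)$. For nearby points $x,y$, let $A_\alpha$ be the Hessian of $\frac\alpha2d^2$ at $(x,y)\in M\times M$, and let $\varepsilon_\alpha=1/(2+2\|A_\alpha\|)$. As in \cite{AFS}, consider symmetric forms $P$ on $TM_x$ and $Q$ on $TM_y$ satisfying
\begin{equation}\label{star}
-\Big(\frac1{\varepsilon_\alpha}+\|A_\alpha\|\Big)I\leq
\begin{pmatrix}P&0\\0&-Q\end{pmatrix}\leq A_\alpha+\varepsilon_\alpha A_\alpha^2 .
\end{equation}
The case $\Lambda\equiv1$ of the next result is \cite[Theorem 4.2]{AFS}. The improvement comes from choosing $\alpha$ well, in the manner of Struwe's monotonicity trick \cite{St}.

\begin{thm}\label{osgoodthm}
Let $F$ satisfy {\rm (F1)} and {\rm (F2)}. Suppose that there are $\eta>0$ and a modulus $\omega$ such that
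$$
F(y,r,\alpha\exp_y^{-1}x,Q)-F(x,r,-\alpha\exp_x^{-1}y,P)\leq\omega\big(\Lambda(\alpha)\,\alpha\, d(x,y)^2+d(x,y)\big)
$$
whenever $\alpha\geq1$, $r\in\R$, $x,y\in\Omega$, $d(x,y)<\eta$, and \eqref{star} holds. Then comparison holds on $\Omega$.
\end{thm}

\begin{proof}
Suppose that $\delta=\max_{\overline\Omega}(u-v)>0$. Let $m_\alpha\geq\delta$ be the maximum of $u(x)-v(y)-\frac\alpha2d(x,y)^2$ on $\overline\Omega\times\overline\Omega$. Let $(x_\alpha,y_\alpha)$ attain it, and put $e_\alpha=\alpha d(x_\alpha,y_\alpha)^2$. Testing $m_{\alpha/2}$ at $(x_\alpha,y_\alpha)$ gives $m_{\alpha/2}\geq m_\alpha+e_\alpha/4$. Hence
$$
\sum_{j\geq1}e_{2^j}\leq4(m_1-\delta)<\infty .
$$
On the other hand, $\sum_j1/\Lambda(2^j)=\infty$ by \eqref{osgood}. So $\Lambda(\alpha)e_\alpha\to0$ along a sequence $\alpha\to\infty$. Along a subsequence, $x_\alpha$ and $y_\alpha$ converge to a maximum point of $u-v$, which lies in $\Omega$.

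For large $\alpha$, the theorem on sums \cite[Theorem 2.10]{AFS} provides $P,Q$ satisfying \eqref{star} such that $(-\alpha\exp_{x_\alpha}^{-1}y_\alpha,P)$ is a limiting superjet of $u$ at $x_\alpha$, and $(\alpha\exp_{y_\alpha}^{-1}x_\alpha,Q)$ is a limiting subjet of $v$ at $y_\alpha$. The viscosity inequalities, (F2), and the hypothesis with $r=v(y_\alpha)$ yield
$$
\gamma\delta\leq\gamma\big(u(x_\alpha)-v(y_\alpha)\big)\leq\omega\big(\Lambda(\alpha)e_\alpha+d(x_\alpha,y_\alpha)\big)\longrightarrow0 ,
$$
a contradiction.
\end{proof}

Accordingly, the uniform continuity in the Hessian required in \cite[Corollary 4.10]{AFS} can be relaxed.

\begin{cor}\label{osgoodcor}
Let $F$ be admissible, and suppose that for some modulus $\omega$
\begin{equation}\label{hessmod}
F(x,r,\zeta,A-sI)-F(x,r,\zeta,A)\leq\omega\big(s\Lambda(|\zeta|+\|A\|)\big)\qquad\text{for all } s\geq0.
\end{equation}
Then comparison holds on every $\Omega$, in every Riemannian manifold.
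\end{cor}

\begin{proof}
We may use the same modulus in (F3) and \eqref{hessmod}. Write $d=d(x,y)$ and $\zeta=-\alpha\exp_x^{-1}y$, so that $L_{xy}\zeta=\alpha\exp_y^{-1}x$. On the diagonal $\|A_1\|=2$. So we can choose $\eta<1$ such that $\alpha\leq\|A_\alpha\|\leq3\alpha$ for $x,y\in\Omega$ with $d<\eta$. Then \eqref{star} gives $|\zeta|+\|P\|\leq12\alpha$.

Let $\Xi=(\xi,L_{xy}\xi)$. If $\sec\geq-K_0$ near $\overline\Omega$, with $K_0\geq0$, then $A_1(\Xi,\Xi)\leq K_0d^2|\xi|^2$ by \cite[Proposition 3.3]{AFS}. Also $|A_1\Xi|\leq Cd|\xi|$, since $A_1\Xi$ is smooth and vanishes when $x=y$. Evaluating \eqref{star} on $\Xi$, and using $\varepsilon_\alpha\leq1/\alpha$, we find
$$
P-sI\leq L_{yx}Q,\qquad s=C'\alpha d^2,
$$
for a constant $C'\geq1$. By (F3), (F1) and \eqref{hessmod},
$$
F(y,r,L_{xy}\zeta,Q)-F(x,r,\zeta,P)\leq\omega(d)+\omega\big(C'\Lambda(12\alpha)\,\alpha d^2\big).
$$
The function $C'\Lambda(12\,\cdot)$ also satisfies \eqref{osgood}, so Theorem \ref{osgoodthm} applies.
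\end{proof}

\section{Existence results}

Perron's method on manifolds \cite[Theorem 6.2]{AFS} produces a solution of the Dirichlet problem whenever comparison holds and there are a subsolution and a supersolution which attain the boundary data continuously. It therefore applies in all the situations above. Without boundary, no barriers have to be assumed.

\begin{cor}\label{existence}
Let $M$ be compact, and suppose that $F$ and $\Omega=M$ satisfy the hypotheses of Theorem \ref{main} or of Theorem \ref{osgoodthm}. Then $F=0$ has exactly one viscosity solution on $M$.
\end{cor}

\begin{proof}
Put $c=\gamma^{-1}\max_M|F(x,0,0,0)|$. By (F1) and (F2), the constants $-c$ and $c$ are a subsolution and a supersolution. Perron's method gives existence, and comparison gives uniqueness.
\end{proof}

\section{Examples}

We first show that the curvature hypothesis of \cite[Corollary 4.8]{AFS} cannot simply be deleted, even for uniqueness among Lipschitz solutions. The example is related to Pogorelov's singular solutions of the Monge-Amp\`ere equation \cite{Po}. We write $\det_+A=\prod_i\max\{\lambda_i(A),0\}$, where the $\lambda_i(A)$ are the eigenvalues of $A$.

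\begin{ex}[Nonuniqueness for a Monge-Amp\`ere equation]\label{MA}
Let $M$ be the quotient of hyperbolic $3$-space by a translation along a geodesic. Its metric is
$$
d\rho^2+\cosh^2\!\rho\,dt^2+\sinh^2\!\rho\,d\theta^2 ,
$$
where $t$ and $\theta$ are periodic and $\{\rho=0\}$ is a closed geodesic. The operator $F=r-\det_+A$ is isotropic. Let $\Omega=\{\rho<1/2\}$. We claim that the problem
$$
u-{\det}_+d^2u=0\ \text{ in }\Omega,\qquad u=1\ \text{ on }\partial\Omega
$$
has a continuum of Lipschitz viscosity solutions.

For $0\leq c\leq1$, let $w$ solve
$$
w'=(2w^2+c)^{1/4},\qquad w(1/2)=1 .
$$
On $[0,1/2]$ we have $1\geq w\geq1-3^{1/4}/2>0$. Hence $w$ is smooth there, $w'>0$, and $w'^2w''=w$. Put $u=w(\rho)$. For $\rho>0$ the eigenvalues of $d^2u$ are $w''$, $w'\tanh\rho$ and $w'\coth\rho$. They are positive, with product $w$, so $u$ is a classical solution off the axis.

On the axis $J^{2,+}u$ is empty, because $w'(0)>0$. If $(\zeta,A)\in J^{2,-}u$ at a point of the axis, then $A(\partial_t,\partial_t)\leq0$, since $u$ is constant along this geodesic. So $\det_+A=0$ and $F=w(0)>0$. Thus $u$ is a viscosity solution in $\Omega$. Different values of $c$ give different values of $w'(1/2)$, which proves the claim.

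By Corollary \ref{symmetric}, the same equation satisfies comparison on every bounded open subset of the universal cover.
\end{ex}

\begin{rem}
This operator satisfies the hypotheses of \cite[Theorem 1.1]{PZ}, so that statement does not hold as it stands. The last step of its proof uses continuity of $F$ at Hessians which need not remain bounded.
\end{rem}

The next construction shows that Corollary \ref{rot} and the results of Section 5 are sharp. Let $\Sigma\subset M$ be a compact connected embedded hypersurface without boundary, with unit normal $\nu$ and constant mean curvature $h_0=\operatorname{div}_\Sigma\nu$. It is called \emph{strictly stable} if the first eigenvalue $\lambda_1$ of $-\Delta_\Sigma-|\mathrm{II}|^2-\operatorname{Ric}(\nu,\nu)$ is positive.

\begin{prop}\label{cmc}
Let $\Sigma$ be strictly stable. Let $a:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $a(0)=0$ and $\int^\infty dt/(ta(t))<\infty$. Define
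$$
F(r,\zeta,A)=r-a(|\zeta|)\Big(\tr A-\frac{A(\zeta,\zeta)}{|\zeta|^2}+h_0|\zeta|\Big),\qquad F(r,0,A)=r .
$$
Then $F$ is isotropic, and comparison fails for $F$ on arbitrarily thin neighborhoods of $\Sigma$.
\end{prop}

\begin{proof}
That $F$ is isotropic is immediate. Let $\phi$ be a first eigenfunction with $0<\phi\leq1/2$. Define $\tau$ near $\Sigma$ by $\tau(\exp_y(t\phi(y)\nu))=t$. Extend $\nu$ as $\nabla\tau/|\nabla\tau|$, and let $h=\operatorname{div}\nu$ be the mean curvature of the level sets $\Sigma_t=\{\tau=t\}$. Along $\Sigma$ we have $|\nabla\tau|=1/\phi\geq2$, and the variation formula for mean curvature gives $\partial_th=\lambda_1\phi>0$. So there is $c>0$ such that, for all small $t_0$,
$$
|\nabla\tau|\geq1\quad\text{and}\quad h\geq h_0+c\tau\qquad\text{on }\{0\leq\tau\leq t_0\}.
$$
If $\psi$ is $C^2$ and $\nabla\psi=-\lambda\nu$ with $\lambda\geq0$ at a point of $\Sigma_t$, then at that point
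\begin{equation}\label{levels}
F(r,d\psi,d^2\psi)=r+a(\lambda)\big(\lambda(h-h_0)-\Delta_{\Sigma_t}\psi\big).
\end{equation}

Define $b(t)>0$ for $t>0$ by $b\,a(b)=2/(ct)$. This function is continuous and decreasing, and tends to $\infty$ as $t\downarrow0$. By the assumption on $a$,
$$
\int_0^{t_0}b(t)\,dt=\int_0^\infty\min\Big\{t_0,\frac2{c\,s\,a(s)}\Big\}\,ds\longrightarrow0\qquad\text{as }t_0\to0 .
$$
Take $t_0$ so small that this integral is at most $1$. On the closure of $\Omega=\{|\tau|<t_0\}$ set
$$
u=\begin{cases}0,&\tau\leq0,\\-2,&\tau>0,\end{cases}\qquad\qquad
v=\begin{cases}0,&\tau<0,\\-1-\int_0^\tau b,&\tau\geq0.\end{cases}
$$
Then $u\in USC(\overline\Omega)$, $v\in LSC(\overline\Omega)$ and $u\leq v$ on $\partial\Omega$, while $u>v$ on $\Sigma$.

Off $\Sigma$ the function $u$ is locally a nonpositive constant, hence a subsolution. If $\psi$ touches $u$ from above at a point of $\Sigma$, then $\nabla\psi=-\lambda\nu$ with $\lambda\geq0$, and $\Delta_\Sigma\psi\geq0$. So $F\leq0$ by \eqref{levels}.

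The function $v$ is a solution where $\tau<0$. It cannot be touched from below on $\Sigma$, because $b(0+)=\infty$. If $\psi$ touches $v$ from below where $\tau=t>0$, then $\nabla\psi=-\lambda\nu$ with $\lambda\geq b(t)$, and $\Delta_{\Sigma_t}\psi\leq0$. So \eqref{levels} gives $F\geq-2+a(b)\,b\,ct=0$. Thus $u$ is a subsolution and $v$ is a supersolution.
\end{proof}

\begin{ex}[Optimality of the Osgood condition]
A two-sided simple closed geodesic on a negatively curved surface is strictly stable, with $h_0=0$. Taking $a(t)=t^2$, we see that comparison fails near it for
$$
u-|\nabla u|^2\Delta u+d^2u(\nabla u,\nabla u)=0 .
$$
Now let $\Lambda\geq1$ be any continuous nondecreasing function for which the integral in \eqref{osgood} converges, and take $a(t)=\min\{t,1\}\Lambda(t)$. Then
$$
F(r,\zeta,A-sI)-F(r,\zeta,A)=(n-1)\,s\,a(|\zeta|)\leq(n-1)\,s\,\Lambda(|\zeta|).
$$
So $F$ satisfies \eqref{hessmod}. It also satisfies the structure condition of Theorem \ref{osgoodthm}, because in the proof of Corollary \ref{osgoodcor} we have $s=C'\alpha d^2$ and $|\zeta|\leq\alpha$. Hence each of these two results is valid on all manifolds if and only if \eqref{osgood} holds.
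\end{ex}

\begin{ex}[Rotationally symmetric metrics]\label{threshold}
For the metric $d\rho^2+f^2g_{S^{n-1}}$, the sphere $\{\rho=\rho_0\}$ has constant mean curvature, and $\lambda_1=(n-1)(\log f)''(\rho_0)$. So the inequality in Corollary \ref{rot} cannot be reversed at even one radius. We do not decide the borderline case in which $(\log f)''\leq0$ has zeros.

For $b\geq0$, the function $f=e^{b\sin^2\rho}\sin\rho$, $0\leq\rho\leq\pi$, defines an analytic metric on $S^n$. Its curvature operator is positive definite at the equator, so $G_x=SO(TM_x)$ everywhere. The curvature at the poles is $1-6b$, so the nonnegative curvature results of \cite{AFS} do not apply once $b>1/6$. On the other hand,
$$
(\log f)''=2b\cos2\rho-\frac1{\sin^2\rho}
$$
is negative everywhere if $b<4$, and positive somewhere if $b>4$. Thus for $b<4$, every admissible equation satisfies comparison on all open sets, and has a unique viscosity solution on $S^n$ by Corollary \ref{existence}. For $b>4$, comparison fails on an annulus for an isotropic equation.

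Similarly, $f=\rho e^{\rho^2}$ defines a Cartan-Hadamard manifold with negative definite curvature operator, and $(\log f)''=2-\rho^{-2}$. Comparison holds for all admissible $F$ on all open subsets of the ball $\{\rho<\rho_1\}$ if and only if $\rho_1\leq1/\sqrt2$. In particular, the result of \cite{HL} for gradient independent equations on Cartan-Hadamard manifolds does not extend to equations with arbitrary gradient dependence.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AFS} D. Azagra, J. Ferrera and B. Sanz, \emph{Viscosity solutions to second order partial differential equations on Riemannian manifolds}, J. Differential Equations 245 (2008), 307--336; arXiv:math/0612742.

\bibitem{BCS} D. Bao, S.-S. Chern and Z. Shen, \emph{An introduction to Riemann-Finsler geometry}, Graduate Texts in Mathematics 200, Springer, 2000.

\bibitem{BT} G. Barles and A. Tourin, \emph{Commutation properties of semigroups for first-order Hamilton-Jacobi equations and application to multi-time equations}, Indiana Univ. Math. J. 50 (2001), 1523--1544.

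\bibitem{Ch} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. 8 (1973), 623--628.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{GP} A. Goffi and F. Pediconi, \emph{A note on the strong maximum principle for fully nonlinear equations on Riemannian manifolds}, J. Geom. Anal. 31 (2021), 8641--8665.

\bibitem{HL} F. R. Harvey and H. B. Lawson, Jr., \emph{Dirichlet duality and the nonlinear Dirichlet problem on Riemannian manifolds}, J. Differential Geom. 88 (2011), 395--482.

\bibitem{J} R. Jensen, \emph{The maximum principle for viscosity solutions of fully nonlinear second order partial differential equations}, Arch. Rational Mech. Anal. 101 (1988), 1--27.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry}, Vol. I, Interscience, 1963.

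\bibitem{O} C. Olmos, \emph{A geometric proof of the Berger holonomy theorem}, Ann. of Math. 161 (2005), 579--588.

\bibitem{PZ} S. Peng and D. Zhou, \emph{Maximum principle for viscosity solutions on Riemannian manifolds}, preprint, arXiv:0806.4768.

\bibitem{Po} A. V. Pogorelov, \emph{The Minkowski multidimensional problem}, Winston, 1978.

\bibitem{Si} J. Simons, \emph{On the transitivity of holonomy systems}, Ann. of Math. 76 (1962), 213--234.

\bibitem{St} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988), 19--64.

\bibitem{W} C. Wang, \emph{The comparison principle for viscosity solutions of fully nonlinear subelliptic equations in Carnot groups}, arXiv:math/0309078.

\bibitem{Zhu} X. Zhu, \emph{Viscosity solutions to second order parabolic PDEs on Riemannian manifolds}, arXiv:1006.1455.

\end{thebibliography}

\end{document}
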